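\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Lp}[1]{{L^{#1}(\Omega)}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tmax}{T_{\mathrm{max}}}
\renewcommand{\phi}{\varphi}

\title{A short proof of global solvability for a planar urban crime model with a logistic source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This note concerns the crime model
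\[
\left\{
\begin{aligned}
u_t &= \Delta u-\chi\nabla\cdot(\tfrac uv\nabla v)-uv+\rho u-\mu u^2,\\
v_t &= \Delta v-v+uv
\end{aligned}
\right.
\tag{$\star$}
\]
under no-flux conditions in a smoothly bounded planar domain. Heihoff proved that ($\star$) has global generalized solutions for all $\rho\in\R$, $\mu>0$ and $\chi>0$. We give a short proof of this theorem that uses neither approximation nor compactness.

\smallskip\noindent
The functions $uv^2$ and $|\nabla v|^2$ jointly satisfy a linear energy inequality in which $u$ acts as a potential, and the logistic term makes this potential square integrable in space and time. Gronwall's lemma then keeps the local classical solution from blowing up. Hence the solution can even be taken to be classical, however small $\mu$ is.
\end{abstract}

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{problem}
\left\{
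\begin{aligned}
u_t &= \Delta u-\chi\nabla\cdot(\tfrac uv\nabla v)-uv+\rho u-\mu u^2,\\
v_t &= \Delta v-v+uv.
\end{aligned}
\right.
\end{equation}
It is a variant of the burglary model of Short et al.\ \cite{Short}, in which $u$ is the density of offenders and $v$ measures how attractive a location is to them. Offenders drift up the gradient of $\ln v$, much as cells do in Keller--Segel models of chemotaxis (cf.\ \cite{BBTW}). Crimes occur at rate $uv$, and each of them removes an offender and raises the attractiveness. The logistic term, added by Heihoff in \cite{Heihoff}, accounts for recruitment and competition.

Without the logistic term, global classical solutions are known in one dimension \cite{RW}, for small $\chi$ \cite{Freitag} and for small data \cite{TW}. For \eqref{problem} in two dimensions, Heihoff \cite[Theorem 1.1]{Heihoff} constructed global generalized solutions for all $\chi,\mu>0$. He obtained classical solutions after replacing $u^2$ by $u^{2+\gamma}$ with $\gamma>0$. Recently Le \cite{Le} and Li and Xiang \cite{LX} proved global classical solvability with quadratic damping in every dimension $n\ge2$, provided that $\mu$ is large. For arbitrary $\mu>0$, Li and Xiang construct generalized solutions, and they pose the exclusion of finite-time singularities for small $\mu$ as an open problem, even for $n=2$ \cite[Remark (R8)]{LX}.

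\paragraph{Main result.}
Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary and outer unit normal $\nu$, and $\rho\in\R$, $\mu>0$, $\chi>0$ are arbitrary. We impose
\begin{equation}\label{bc}
\nabla u\cdot\nu=\chi\tfrac uv\nabla v\cdot\nu,\quad \nabla v\cdot\nu=0\quad\text{on }\partial\Omega\times(0,\infty),
\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{equation}
where
\begin{equation}\label{data}
u_0\in C^0(\Ob),\quad v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0\ \text{ and }\ v_0>0\ \text{ in }\Ob.
\end{equation}
The boundary conditions amount to $\nabla u\cdot\nu=\nabla v\cdot\nu=0$.

\begin{theorem}\label{main}
For all initial data as in \eqref{data}, the problem \eqref{problem}, \eqref{bc} has a global generalized solution $(u,v)$ in the sense of Definition~\ref{def}. It can be chosen to be a classical solution with
$u,v\in C^0(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty))$.
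\end{theorem}

\noindent The first sentence is Heihoff's theorem. The second answers the planar case of the question in \cite{LX}. Apart from the mass bound, our estimates depend on the length of the time interval, and we make no claim of boundedness as $t\to\infty$.

\paragraph{Complications.}
The logistic term yields $u\in L^2(\Omega\times(0,T))$. In two dimensions a potential of this class just fails to give an $L^\infty$ bound for the solution of $v_t=\Delta v+(u-1)v$. The proof in \cite{Heihoff} therefore works with weak information only. It regularizes the system, estimates $v$, $\ln(u+1)$ and their space and time derivatives, extracts a limit by the Aubin--Lions lemma, proves strong convergence of $\nabla v$ by means of Steklov averages, and passes to the limit. The construction for small $\mu$ in \cite{LX} also proceeds by approximation. None of these steps is needed below.

\paragraph{Approach.}
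We estimate the local classical solution directly, through the two functions
\begin{equation}\label{zw}
z\coloneqq uv^2\qquad\text{and}\qquad w\coloneqq|\nabla v|^2 .
\end{equation}
Both are homogeneous of degree two in $v$. Because of this, no stray power of $v$ appears in their $L^2$ estimates, and no upper bound for $v$ is required. The only coupling term in either estimate is
\begin{equation}\label{coupling}
u^2v^2|\nabla v|^2=u\,z\,w\le\tfrac12\,u\,(z^2+w^2).
\end{equation}
So $u$ acts on the pair $(z,w)$ as a potential, and in the plane a potential in $L^2(\Omega\times(0,T))$ is admissible in an $L^2$ energy estimate.

Both ingredients have precedents. The functional $\io z^2+\io w^2$ is the case $p=2$, $q=0$ of the family $\io u^pv^{2p-q}+\io v^{-q}|\nabla v|^{2p}$, which is used in \cite{LX} with $q\in[p,2p)$ and in \cite{Le} with $q=2p-1$. Those papers absorb the coupling terms into the logistic term, which forces $\mu$ to be large. Controlling the potential $u$ by the Gagliardo--Nirenberg inequality and Gronwall's lemma is how $\io v^p$ is bounded in \cite[Lemma 3.2]{Heihoff}. Our contribution is the observation that, by \eqref{coupling}, this device applies to the pair $(z,w)$. Besides elementary inequalities, we quote only standard local existence theory and linear facts about the heat equation.

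\section{Generalized solution concept and local solutions}

We first recall the notion of solution from \cite[Definition 2.1]{Heihoff}, which goes back to \cite{W15}. We abbreviate
\[
f(u,v)\coloneqq-uv+\rho u-\mu u^2 .
\]

\begin{definition}\label{def}
Let $u,v$ be nonnegative functions on $\Omega\times(0,\infty)$, put $\ell\coloneqq\ln(u+1)$, and assume that
\begin{equation}\label{reg}
\begin{aligned}
&u\in L^2_\loc(\Ob\times[0,\infty))\cap L^\infty([0,\infty);L^1(\Omega)),
&&\ell\in L^2_\loc([0,\infty);W^{1,2}(\Omega)),\\
&v\in\textstyle\bigcap_{p\ge1}L^\infty_\loc([0,\infty);L^p(\Omega))\cap L^2_\loc([0,\infty);W^{1,2}(\Omega)),
&&v^{-1}\in L^\infty_\loc(\Ob\times[0,\infty)).
\end{aligned}
\end{equation}
The pair $(u,v)$ is a \emph{global generalized solution} of \eqref{problem}, \eqref{bc} if it has the following three properties. First, for a.e.\ $T>0$,
\begin{equation}\label{gmass}
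\io u(\cdot,T)-\io u_0\le\int_0^T\!\!\io f(u,v).
\end{equation}
Second, for every nonnegative $\phi\in C_0^\infty(\Ob\times[0,\infty))$ with $\nabla\phi\cdot\nu=0$ on $\partial\Omega\times(0,\infty)$,
\begin{equation}\label{gu}
\begin{aligned}
-\iio\ell\phi_t-\io\ln(u_0+1)\phi(\cdot,0)\ge{}&\iio\ell\,\Delta\phi+\iio|\nabla\ell|^2\phi+\iio\frac{f(u,v)}{u+1}\phi\\
&+\chi\iio\frac{u}{v(u+1)}\nabla v\cdot(\nabla\phi-\phi\nabla\ell).
\end{aligned}
\end{equation}
Third, for every $\phi\in\bigcap_{p\ge1}L^\infty((0,\infty);L^p(\Omega))\cap L^2((0,\infty);W^{1,2}(\Omega))$ that has compact support in $\Ob\times[0,\infty)$ and satisfies $\phi_t\in L^2(\Omega\times(0,\infty))$,
\begin{equation}\label{gv}
\iio v\phi_t+\io v_0\phi(\cdot,0)=\iio\nabla v\cdot\nabla\phi+\iio v\phi-\iio uv\phi .
\end{equation}
\end{definition}

\noindent Our starting point is the usual local solution. From now on we fix initial data as in \eqref{data} and let $m\coloneqq\min_{\Ob}v_0>0$.

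\begin{lemma}\label{local}
There are $\tmax\in(0,\infty]$ and a classical solution $(u,v)$ of \eqref{problem}, \eqref{bc} on $(0,\tmax)$ with
\begin{equation}\label{class}
u,v\in C^0(\Ob\times[0,\tmax))\cap C^{2,1}(\Ob\times(0,\tmax)),\qquad v\in L^\infty_\loc([0,\tmax);W^{1,4}(\Omega)),
\end{equation}
such that $u\ge0$, $v\ge me^{-t}$ and
\begin{equation}\label{blowup}
\text{if }\tmax<\infty,\text{ then }\limsup_{t\nearrow\tmax}\big\{\|u(\cdot,t)\|_\Lp\infty+\|v(\cdot,t)\|_{W^{1,4}(\Omega)}\big\}=\infty.
\end{equation}
Moreover, $D^3v$ and $\nabla v_t$ are continuous in $\Ob\times(0,\tmax)$.
\end{lemma}

\begin{proof}
We use the following special case of \cite[Lemma 3.1]{BBTW}. Let $S=S(t,v)$, $F=F(u,v)$ and $G=G(u,v)$ be smooth, with $F(0,v)\ge0$ and $G(u,0)\ge0$ for $u,v\ge0$. Then for nonnegative data in $C^0(\Ob)\times W^{1,4}(\Omega)$, the homogeneous Neumann problem for
\[
u_t=\Delta u-\nabla\cdot(uS\nabla v)+F,\qquad v_t=\Delta v-v+G
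\]
has a nonnegative classical solution satisfying \eqref{class} and \eqref{blowup}.

Choose $\sigma\in C^\infty(\R)$ with $\sigma(s)=1/s$ for $s\ge m$, and take $S=\chi e^t\sigma(e^tv)$, $F=f$ and $G=uv$. Since $v_t\ge\Delta v-v$, comparison gives $v\ge me^{-t}$. Hence $S=\chi/v$ along the solution, which therefore solves \eqref{problem}. The last claim follows from the Schauder estimates for the Neumann heat equation \cite[Theorem IV.5.3]{LSU} after a cut-off in time, because $v_t-\Delta v=(u-1)v$ belongs to $C^{2,1}(\Ob\times(0,\tmax))$.
\end{proof}

\noindent We keep this solution fixed and define $z$ and $w$ by \eqref{zw}.

\section{A priori estimates}

The first bounds are those of \cite[Lemma 3.1]{Heihoff}. They come from the cancellation of the two terms $\pm uv$.

\begin{lemma}\label{mass}
There is $C>0$ such that
\[
\io u(\cdot,t)+\io v(\cdot,t)\le C\quad\text{and}\quad\int_0^t\!\!\io u^2\le C(1+t)\qquad\text{for all }t\in(0,\tmax).
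\]
\end{lemma}

\begin{proof}
Summing the equations in \eqref{problem} and integrating over $\Omega$ gives
\[
\ddt\io(u+v)+\io(u+v)+\frac\mu2\io u^2=\io\Big((\rho+1)u-\frac\mu2u^2\Big)\le\frac{(\rho+1)^2}{2\mu}|\Omega| .
\]
The first bound follows by ODE comparison and the second by integration in time.
\end{proof}

\noindent The next lemma is the core of the proof. Its derivation does not use the size of $\mu$.

\begin{lemma}\label{energy}
There is $C>0$ such that on $(0,\tmax)$,
\begin{equation}\label{eq:energy}
\ddt\io(z^2+w^2)+\io\big(|\nabla z|^2+|\nabla w|^2\big)\le C\io(1+u)(z^2+w^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $b\coloneqq uv\nabla v=\frac zv\nabla v$, so that $|b|^2=uzw$.

\smallskip\noindent\emph{The estimate for $z$.}
We have $zz_t=zv^2u_t+\frac{2z^2}{v}v_t$, so we test the two equations in \eqref{problem} with $zv^2$ and $\frac{2z^2}{v}$, respectively. Since
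\[
\nabla(zv^2)=v^2(\nabla z+2b),\qquad
v^2\big(\nabla u-\chi\tfrac uv\nabla v\big)=\nabla z-(\chi+2)b,\qquad
\nabla\tfrac{2z^2}{v}\cdot\nabla v=4\nabla z\cdot b-2|b|^2,
\]
this yields
\begin{align*}
\frac12\ddt\io z^2
&=-\io(\nabla z+2b)\cdot\big(\nabla z-(\chi+2)b\big)-\io\big(4\nabla z\cdot b-2|b|^2\big)+\io(\rho-v-\mu u+2u-2)z^2\\
&\le-\io|\nabla z|^2+(\chi-4)\io\nabla z\cdot b+(2\chi+6)\io|b|^2+\io(|\rho|+2u)z^2 .
\end{align*}
By Young's inequality, with $K_1\coloneqq(\chi-4)^2+4\chi+12$,
\begin{equation}\label{z}
\ddt\io z^2+\io|\nabla z|^2\le K_1\io uzw+\io(2|\rho|+4u)z^2 .
\end{equation}

\smallskip\noindent\emph{The estimate for $w$.}
The second equation in \eqref{problem} gives
\[
w_t=\Delta w-2|D^2v|^2-2w+2\nabla v\cdot\nabla(uv).
\]
We multiply by $w$, drop the term $-2w^2$, and integrate by parts in the first and last terms on the right. As $\nabla v\cdot\nu=0$ on $\partial\Omega$, we obtain
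\[
\frac12\ddt\io w^2+\io|\nabla w|^2+2\io w|D^2v|^2\le-2\io b\cdot\nabla w-2\io uvw\,\Delta v+\int_{\partial\Omega}w\,\nabla w\cdot\nu .
\]
Because $(\Delta v)^2\le2|D^2v|^2$ and $u^2v^2w=|b|^2$, Young's inequality shows that
\[
-2b\cdot\nabla w\le\tfrac14|\nabla w|^2+4|b|^2\qquad\text{and}\qquad-2uvw\,\Delta v\le2w|D^2v|^2+|b|^2 .
\]
The boundary integral is treated in the usual way (cf.\ \cite[Lemma 4.2]{MS}). Extend $\nu$ to a field $N\in C^1(\Ob;\R^2)$. On $\partial\Omega$ the function $\nabla v\cdot N$ vanishes and $\nabla v$ is tangential, so there
\[
0=\nabla v\cdot\nabla(\nabla v\cdot N)=\tfrac12\nabla w\cdot\nu+\nabla v\cdot(DN\,\nabla v).
\]
Thus $\nabla w\cdot\nu\le K_2w$ on $\partial\Omega$, and
\[
\int_{\partial\Omega}w\,\nabla w\cdot\nu\le K_2\int_{\partial\Omega}w^2=K_2\io\nabla\cdot(w^2N)\le\frac14\io|\nabla w|^2+K_3\io w^2 ,
\]
with $K_2,K_3>0$ depending only on $\Omega$. Altogether,
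\begin{equation}\label{w}
\ddt\io w^2+\io|\nabla w|^2\le10\io uzw+2K_3\io w^2 .
\end{equation}
Adding \eqref{z} and \eqref{w} and using \eqref{coupling} proves \eqref{eq:energy}.
\end{proof}

\noindent In two dimensions, the space-time bound of Lemma~\ref{mass} is enough to integrate this inequality.

\begin{lemma}\label{gronwall}
For every finite $T\in(0,\tmax]$ there is $C(T)>0$ such that
\[
\|v(\cdot,t)\|_{W^{1,4}(\Omega)}\le C(T)\quad\text{for all }t\in(0,T)\qquad\text{and}\qquad\int_0^T\!\!\io|\nabla z|^2\le C(T).
\]
\end{lemma}

\begin{proof}
Let $K_1$ be the constant in \eqref{eq:energy}. The planar Gagliardo--Nirenberg inequality gives $K_2>0$ with
\[
\|\psi\|_\Lp4^2\le K_2\big(\|\nabla\psi\|_\Lp2\|\psi\|_\Lp2+\|\psi\|_\Lp2^2\big)\qquad\text{for all }\psi\in W^{1,2}(\Omega).
\]
By the inequalities of H\"older and Young, there is therefore $K_3>0$ such that for all these $\psi$,
\[
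K_1\io(1+u)\psi^2\le K_1\io\psi^2+K_1\|u\|_\Lp2\|\psi\|_\Lp4^2\le\frac12\io|\nabla\psi|^2+h(t)\io\psi^2,
\]
where $h(t)\coloneqq K_3\big(1+\io u^2(\cdot,t)\big)$. We take $\psi=z$ and $\psi=w$. Then \eqref{eq:energy} shows that $y\coloneqq\io(z^2+w^2)$ satisfies
\[
y'+\frac12\io|\nabla z|^2\le hy\qquad\text{on }(0,\tmax).
\]
Gronwall's lemma yields
\[
y(t)+\frac12\int_\tau^t\!\!\io|\nabla z|^2\le y(\tau)\exp\Big(\int_0^Th\Big)\qquad\text{for }0<\tau<t<T.
\]
Here $\int_0^Th<\infty$ by Lemma~\ref{mass}, and $y(\tau)$ stays bounded as $\tau\searrow0$ by \eqref{class}. This bounds $\int_0^T\io|\nabla z|^2$ and $\io|\nabla v|^4=\io w^2\le y$. Together with the bound for $\io v$, Poincar\'e's inequality gives the claimed bound in $W^{1,4}(\Omega)$.
\end{proof}

\noindent The drift $\chi\nabla v/v$ is now bounded in $\Lp4$. Since $4>2$, a standard semigroup argument (cf.\ \cite[Lemma 3.2]{BBTW} or \cite[Lemma 7.5]{Heihoff}) bounds $u$.

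\begin{lemma}\label{global}
We have $\tmax=\infty$.
\end{lemma}

\begin{proof}
Suppose that $\tmax<\infty$. The Neumann heat semigroup satisfies
\[
\|e^{t\Delta}\nabla\cdot\Phi\|_\Lp\infty\le K_1t^{-5/6}\|\Phi\|_\Lp3\qquad\text{for all }t\in(0,\tmax)
\]
and all $\Phi\in C^1(\Ob;\R^2)$ with $\Phi\cdot\nu=0$ on $\partial\Omega$. This is the dual form of the $L^1$--$L^{3/2}$ estimate for $\nabla e^{t\Delta}$ in \cite[Lemma 1.3 (ii)]{W10}.

Let $t_0\coloneqq\tmax/2$ and $M_T\coloneqq\max_{\Ob\times[t_0,T]}u$ for $T\in(t_0,\tmax)$. By $v\ge me^{-\tmax}$ and Lemmas \ref{mass} and~\ref{gronwall}, there is $K_2>0$ independent of $T$ such that on $[t_0,T]$,
\[
\big\|\tfrac uv\nabla v\big\|_\Lp3\le\frac{e^{\tmax}}{m}\|u\|_\Lp{12}\|\nabla v\|_\Lp4
\le\frac{e^{\tmax}}{m}M_T^{11/12}\|u\|_\Lp1^{1/12}\|\nabla v\|_\Lp4\le K_2M_T^{11/12}.
\]
As $f(u,v)\le\frac{\rho^2}{4\mu}$ and $e^{t\Delta}$ preserves order, the variation-of-constants formula gives
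\[
0\le u(\cdot,t)\le\|u(\cdot,t_0)\|_\Lp\infty+\frac{\rho^2}{4\mu}\tmax+\chi K_1K_2M_T^{11/12}\int_{t_0}^t(t-s)^{-5/6}\,\mathrm{d}s
\qquad\text{for }t\in[t_0,T].
\]
Hence $M_T\le K_3\big(1+M_T^{11/12}\big)$ with $K_3$ independent of $T$, so $u$ is bounded on $\Omega\times(t_0,\tmax)$. In view of Lemma~\ref{gronwall}, this contradicts \eqref{blowup}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{local} and \ref{global}, $(u,v)$ is a global classical solution with the stated regularity. It remains to check Definition~\ref{def}.

The conditions on $u$, $v$ and $v^{-1}$ in \eqref{reg} follow from \eqref{class}, Lemma~\ref{mass} and $v\ge me^{-t}$. For the condition on $\ell=\ln(u+1)$, note that
\[
|\nabla\ell|\le|\nabla u|=\big|v^{-2}\nabla z-2uv^{-1}\nabla v\big| ,
\]
and that the right-hand side belongs to $L^2_\loc(\Ob\times[0,\infty))$ by Lemma~\ref{gronwall}.

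Now let $\phi$ be a test function as in \eqref{gu} or \eqref{gv}, respectively. We test the first equation in \eqref{problem} with $1$ and with $\frac{\phi}{u+1}$, and the second with $\phi$. For a.e.\ $t>0$ this gives
\begin{align*}
\ddt\io u&=\io f(u,v),\\
\io\ell_t\phi&=-\io(\nabla\phi-\phi\nabla\ell)\cdot\Big(\nabla\ell-\frac{\chi u}{v(u+1)}\nabla v\Big)+\io\frac{f(u,v)}{u+1}\phi,\\
\io v_t\phi&=-\io\nabla v\cdot\nabla\phi-\io v\phi+\io uv\phi .
\end{align*}
In the second line, $-\io\nabla\phi\cdot\nabla\ell=\io\ell\,\Delta\phi$ because $\nabla\phi\cdot\nu=0$ on $\partial\Omega$. We integrate the first identity over $(\tau,T)$ and the other two over $(\tau,\infty)$, integrate by parts in time, and let $\tau\searrow0$. The right-hand sides converge by \eqref{reg}. The terms at time $\tau$ converge because $u$ and $v$ are continuous up to $t=0$ and because $\phi,\phi_t\in L^2(\Omega\times(0,\infty))$ implies $\phi\in C^0([0,\infty);\Lp2)$. We arrive at \eqref{gmass}, \eqref{gu} and \eqref{gv}, all with equality.
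\end{proof}

\end{document}
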